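# Radial fall into an evaporating black hole in an arbitrary quantum state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an observer falling radially towards a black hole whose geometry solves the spherically symmetric semiclassical Einstein equations with the Polyakov stress tensor. Backreaction is included without any expansion, and the ingoing radiation is restricted only by a quantum energy inequality. We prove that the Vaidya model with Hawking's mass law bounds the fall in every such state. The observer passes the event horizon no later than a reference particle in that model reaches the Schwarzschild radius. For $N$ fields, she is inside the trapped region at most a proper time $\sqrt{\pi N\hbar/12}$ after that, if her world line lasts so long. This additional delay is optimal.

## I. Introduction

Kassner [1] has examined whether a black hole can evaporate before a falling particle reaches it, as the model of Aste and Trautmann [2] had suggested. He inserted Hawking's mass law into the Painlevé–Gullstrand metric and found numerically that the particle normally crosses the Schwarzschild radius. He also found that this radius is not the event horizon, so crossing it does not yet imply capture. He expected the crossing to be generic, but his metric was prescribed and backreaction was left out.

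Later work has supported this expectation in particular settings. Piesnack and Kassner [3] found the same behavior in the ingoing Vaidya metric. Baccetti, Mann and Terno [4] showed that a sufficiently fast particle near a regular apparent horizon crosses it. They also gave a condition for horizon avoidance, which is met by the outgoing Vaidya metrics used in Ref. [5]. Arguments against avoidance by thin shells are given in Ref. [6]. Self-consistent geometries have been computed for the state evolving from the initial vacuum, both in the Polyakov model [7–9] and with four-dimensional anomaly-induced actions [10]. These results leave open whether some other state could keep the observer out.

The purpose of this paper is to answer that question for all states in the Polyakov model. From the observer's initial data we construct a reference particle in the Vaidya model with Hawking's mass law, and prove that she is captured whenever it is. The proof bounds the time and the radius of her passage. Hawking's law is not assumed for the true geometry. It emerges, with its exact coefficient, from a minimization over the possible ingoing fluxes.

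The closest result for general states that we know is that of Kontou and Sacchi [11]. They bound the shrinking of an event horizon using quantum energy inequalities and a pointwise energy bound on an initial segment of each generator. Such inequalities have also been applied to near-extremal black holes with backreaction [12]. We borrow the treatment of an energy inequality as a Schrödinger problem [13], quantum focusing and its use to locate event horizons [14], and a field redefinition from dilaton gravity [15]. To our knowledge, the comparison theorem and the optimal delay are new.

Section II introduces coordinates based on the observer's clock and sets up the reference particle. Section III presents the model and reduces its equations. Section IV contains the theorem and its proof, and Sec. V our conclusions. We set $G=c=1$.

## II. The time of the infaller

We write the metric as

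$$
ds^2=e^{2\sigma}\,dU\,dV-r^2d\Omega^2 ,\tag{1}
$$

where $V$ labels ingoing and $U$ outgoing radial light rays, both increasing towards the future. Subscripts $U,V$ on scalar functions denote partial derivatives. The Misner–Sharp mass $m$ is defined by

$$
1-\frac{2m}{r}=-4e^{-2\sigma}r_Ur_V .\tag{2}
$$

Where $r_U<0$, a sphere is trapped exactly when $r_V<0$, that is, when $r<2m$.

Let the observer follow a radial geodesic with proper time $\tau$. We label each ray by the reading of her clock when it passes her. This can be done along any compact piece of her world line, and the labels are then extended smoothly to the other rays. Her world line is $U=V=\tau$, and the normalization of her velocity and the geodesic equation give

$$
\sigma=\sigma_U=\sigma_V=0\qquad\text{on } U=V.\tag{3}
$$

We follow her from $\tau=0$. With each point $(U,V)$, $U,V\ge0$, spacetime is assumed to contain the rectangle $[0,U]\times[0,V]$. This holds in the region determined by data on the two rays leaving her starting event.

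A ray that she sends inward has the affine parameter

$$
d\ell=\tfrac12e^{2\sigma}dU,\tag{4}
$$

with $\ell=0$ at her position. We call the ray $V=0$ her *first ray*. On her world line we define

$$
A(\tau)=2rr_V .\tag{5}
$$

In the Schwarzschild metric, $A$ is her affine distance $\ell$ from the horizon.

For later reference, consider the ingoing Vaidya model [16]

$$
ds^2=\Big(1-\frac{R}{r}\Big)dv^2-2\,dv\,dr-r^2d\Omega^2,\qquad
\frac{dR}{dv}=-\frac{\alpha}{8R^2},\tag{6}
$$

with $\alpha=N\hbar/12\pi$. For $M=R/2$, the mass law reads $dM/dv=-N\hbar/(768\pi M^2)$. This is Hawking's luminosity for $N$ massless fields in the two-dimensional approximation.

A radial geodesic $\bar r(\tau)$ of this metric, with $\beta=1/\dot v$, satisfies

$$
\dot\beta=\frac{R}{2\bar r^2},\qquad
\dot R=-\frac{\alpha}{8\beta R^2},\qquad
\dot{\bar r}=\frac12\Big(\frac{1-R/\bar r}{\beta}-\beta\Big).\tag{7}
$$

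Its affine distance from the Schwarzschild radius, $\bar L=(\bar r-R)/\beta$, therefore obeys

$$
\dot{\bar L}=-\frac12+\frac{\bar L^2}{2\bar r^2}-\frac{\dot R}{\beta}.\tag{8}
$$

## III. Self-consistent model of an evaporating black hole

### A. Field equations

We use the model of Parentani and Piran [7], with the state left free. The stress tensor has no angular components. Its radial part is $\Theta_{ab}/4\pi r^2$, where $\Theta_{ab}$ is the expectation value for a two-dimensional conformal field theory of central charge $N$ [17]:

$$
\Theta_{UV}=-\alpha\sigma_{UV},\quad
\Theta_{VV}=\alpha(\sigma_{VV}-\sigma_V^2)+P(V),\quad
\Theta_{UU}=\alpha(\sigma_{UU}-\sigma_U^2)+P_-(U).\tag{9}
$$

The state enters through $P$ and $P_-$. By Eq. (3), the observer measures $P=2\pi r^2(p+j)$, where $p$ is the radial pressure and $j$ the inward energy flux.

Einstein's equations are

$$
(rr_V+\alpha\sigma_V)_U=-\tfrac14e^{2\sigma},\qquad r_{UV}+r\sigma_{UV}=0,\tag{10}
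$$

$$
r(r_{VV}-2\sigma_Vr_V)=-\Theta_{VV},\qquad r(r_{UU}-2\sigma_Ur_U)=-\Theta_{UU}.\tag{11}
$$

They are singular at $r=\sqrt\alpha$. Throughout, we consider smooth solutions with $r>\sqrt\alpha$.

Define

$$
q=\sqrt{r^2-\alpha},\qquad h=\frac rq,\qquad
\rho^2=2\int_{\sqrt\alpha}^{r}\sqrt{r'^2-\alpha}\;dr'.\tag{12}
$$

For $r\gg\sqrt\alpha$, the radii $\rho$ and $r$ differ only by a term of order $(\alpha/r)\ln(r/\sqrt\alpha)$. Since $d\rho^2/dr=2q<2r=dq^2/dr$, we have

$$
\rho<q<r,\qquad 0<h-1\le\frac{\alpha}{2q^2}\le\frac{\alpha}{2\rho^2}.\tag{13}
$$

Eliminating $\sigma_{UV}$ from Eq. (10) gives

$$
(qr_V)_U=(qr_U)_V=-\tfrac14h\,e^{2\sigma}.\tag{14}
$$

### B. Admissible states

We call a solution *admissible* if

$$
\int\big(\alpha g'^2+Pg^2\big)\,dV\ge0\tag{15}
$$

for every smooth real function $g$ of compact support in the range of $V$. This is Flanagan's quantum energy inequality for the ingoing modes, and it has the same form in every null coordinate. It holds for free massless scalars in every Hadamard state [18]. It also holds in unitary positive-energy conformal field theories [19]. Adding classical ingoing radiation preserves it. No condition is imposed on $P_-$.

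Suppose that the observer has been falling since the time $-\delta<0$, and put

$$
y_0=\frac{2\alpha}{\delta}+2\int_{-\delta}^0\Big(1+\frac V\delta\Big)^2P\,dV .\tag{16}
$$

This number limits the negative energy that she can still meet.

**Lemma.** *The solution of $\alpha\psi''=P\psi$ with $\psi(0)=1$ and $2\alpha\psi'(0)=y_0$ is positive for all $V\ge0$.*

*Proof.* Suppose that $\psi$ has a first zero at $V_1>0$. Take $g=1+V/\delta$ on $[-\delta,0]$, $g=\psi$ on $[0,V_1]$, and $g=0$ elsewhere. By approximation, Eq. (15) holds for continuous, piecewise smooth functions. An integration by parts shows that its left side equals $y_0/2-\alpha\psi'(0)=0$ for this $g$. Thus $g$ minimizes the integral and solves $\alpha g''=Pg$ everywhere. As $g$ vanishes on an open interval, it vanishes identically, contradicting $g(0)=1$. ∎

The function $y=2\alpha\psi'/\psi$ is therefore finite for $V\ge0$, and

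$$
y'=2P-\frac{y^2}{2\alpha}.\tag{17}
$$

### C. Equations along light rays

We introduce

$$
x=2rr_V+2\alpha\sigma_V+y,\qquad Q=(\rho^2)_V=2qr_V .\tag{18}
$$

Up to a constant factor, $x$ is the outward derivative of the generalized entropy in an auxiliary vacuum with the same ingoing flux. We will not need this interpretation.

Along ingoing rays, Eqs. (10) and (14) become

$$
\partial_\ell x=-1,\qquad \partial_\ell Q=-h.\tag{19}
$$

Along outgoing rays, Eqs. (9), (11) and (17) give

$$
x_V=2r_V^2+4rr_V\sigma_V+2\alpha\sigma_V^2-\frac{y^2}{2\alpha}
=\frac{x^2-2xy-Q^2}{2\alpha}.\tag{20}
$$

In particular, $x\exp[-\int(x-2y)\,dV/2\alpha]$ does not increase along an outgoing ray. Once $x$ is negative on such a ray, it stays negative.

Let $L(\tau)=A+y$ be the value of $x$ at the observer. By Eq. (19), $x=L-\ell$ on the ray that she sends inward, so $L$ is her affine distance from the surface $x=0$. Using $\dot L=x_V+x_U$ and Eq. (3), we find

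$$
\dot L=-\frac12+\frac{A^2}{2r^2}-\frac{y^2}{2\alpha}
\;\le\;-\frac12+\frac{L^2}{2q^2}.\tag{21}
$$

The right side exceeds the middle expression by $(\alpha A/r+ry)^2/(2\alpha q^2)$.

### D. Initial data

Let $L_0=A(0)+y_0>0$. We assume that $r$ decreases along the first ray, $r_U<0$, and choose positive numbers $R_0$ and $\beta_0$ such that

$$
\rho\ge R_0+\beta_0(L_0-\ell)\qquad\text{for } V=0,\quad 0\le\ell\le L_0.\tag{22}
$$

The *reference particle* is the solution of Eq. (7) with $R(0)=R_0$, $\beta(0)=\beta_0$ and $\bar L(0)=L_0$. For $\alpha\to0$ and Schwarzschild data, equality can be chosen in Eq. (22), and the reference particle is then the observer herself.

Such numbers exist whenever the first ray extends to $\ell=L_0$. There is a natural choice if the outgoing flux $\Theta_{UU}$ is nonnegative on this segment, however large it may be. By Eq. (11), $r$ is then concave in $\ell$. Moreover, $\rho$ is an increasing concave function of $r$, because

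$$
\frac{d^2\rho}{dr^2}=\frac{\alpha\,[\,q-r\operatorname{arcosh}(r/\sqrt\alpha)\,]}{q\rho^3}<0 .
$$

Hence $\rho$ is concave in $\ell$, and its chord between $\ell=0$ and $\ell=L_0$ satisfies Eq. (22).

## IV. Fate of the infaller and of her light signals

### A. Time scales

Let $\tau_H$ be the first proper time at which the reference particle reaches $\bar r=R>0$. It can be estimated from a static problem. Choose $0<R_1<R_0$. In the Schwarzschild metric with horizon radius $R_1$, let $T$ be the time needed to reach the horizon from the same initial values of $\bar r$ and $\beta$. Then

$$
\frac{3\alpha T}{8\beta_0}\le R_0^3-R_1^3
\quad\Longrightarrow\quad
\tau_H\le T,\quad R(\tau_H)\ge R_1.\tag{23}
$$

Indeed, $\beta$ increases, so the hypothesis keeps $R\ge R_1$ for $\tau\le T$. Replacing $R$ by $R_1$ in Eq. (7) then lowers $\dot\beta$ and raises $\dot{\bar r}$. For $\bar r\ge R_1$, the resulting system is cooperative in $(\beta,-\bar r)$. By Kamke's comparison theorem [20], $\bar r$ stays below the Schwarzschild trajectory, which proves Eq. (23).

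For release from rest at $\bar r\gg R_0$, we have $\beta_0\to1$ and $T\simeq T_0\sqrt{R_0/R_1}$, where $T_0$ is the classical time of fall. The choice $R_1^3=R_0^3/7$ then ensures capture whenever $T_0$ is less than $(6/7)\,7^{-1/6}\approx0.62$ times the lifetime $8R_0^3/3\alpha$.

In the example of Ref. [1], a fall from 1 au towards one solar mass, $T_0=0.177$ years. It suffices there to take $R_0-R_1\approx2\times10^{-64}N$ m. The other scale that will appear is $\pi\sqrt\alpha\approx3\times10^{-44}\sqrt N$ s.

### B. Comparison theorem

Let $\tau_*$ be the first time at which $L=0$.

**Theorem.** *Consider an admissible solution of Eqs. (9)–(11) with the initial data of Sec. III D. Suppose that the reference particle reaches $\bar r=R>0$ at the time $\tau_H$.*

*(a) If the observer's world line extends to $\tau_H$, then $\tau_*\le\tau_H$. Until $\tau_*$, her radius satisfies $r>R(\tau)+\beta(\tau)L(\tau)$. In particular, $r(\tau_*)>R(\tau_H)$.*

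*(b) After $\tau_*$ she is behind the event horizon. No outgoing radial ray in her causal future has infinite affine length with $r$ eventually nondecreasing.*

*(c) After $\tau_*$ she cannot remain at $r\ge2m$ for a proper time $\pi\sqrt\alpha$. Hence, if her world line extends to*

$$
\tau_H+\pi\sqrt\alpha=\tau_H+\sqrt{\pi N\hbar/12},\tag{24}
$$

*she has entered the trapped region by then.*

**Proof of (a).** Take $\tau_1\le\tau_H$ such that $L\ge0$ on $[0,\tau_1]$, and let $\Delta$ be the triangle $0\le V\le U\le\tau_1$. Every point of $\Delta$ lies on an outgoing ray that later meets the observer, where $x=L\ge0$. By the remark after Eq. (20), $x\ge0$ throughout $\Delta$.

To obtain strict inequalities, we perturb the reference particle. We replace $\alpha$ by $\alpha+\varepsilon$ in Eq. (7), and take $R(0)=R_0-\varepsilon$ and $\bar L(0)=L_0+\varepsilon$. For small $\varepsilon>0$, this solution exists on $[0,\tau_H]$ with $R,\beta,\bar r>0$. We regard it as a function of $V$ and claim that

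$$
L<\bar L,\qquad \Phi\equiv\rho-R-\beta x>0\qquad\text{on }\Delta .\tag{25}
$$

Both inequalities hold at $V=0$, by Eq. (22). Suppose that one of them first fails at some $V>0$. On that ingoing ray we still have $L\le\bar L$ and $\Phi\ge0$.

*First case: $L=\bar L$.* At the observer, $\Phi\ge0$ gives $q>\rho\ge R+\beta\bar L=\bar r$. Equations (21) and (8) imply

$$
\dot L\le-\frac12+\frac{\bar L^2}{2\bar r^2}<\dot{\bar L},
$$

which is impossible at a first contact from below.

*Second case: $\Phi=0$ at a point of the ray.* At this point $\Phi_V\le0$, because the outgoing ray leading to it lies in $\Delta$. We will show that $\Phi_V>0$.

Put $D=x-Q$. Let $k$ be the value of $h-1$ at the observer, and let $I=\int(h-1)\,d\ell$, integrated from her to the point in question. By Eq. (19), the value of $D$ at her position is $D-I$, so her value of $Q$ is $Q_{\rm obs}=L+I-D$. Since $A=(1+k)Q_{\rm obs}$ and $y=L-A$, we obtain

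$$
D-y=I+k(L+I-D).
$$

Equation (20) can be written as $2\alpha x_V=2x(D-y)-D^2$, and so

$$
2\alpha x_V=2x\,[\,I+k(L+I-D)\,]-D^2 .\tag{26}
$$

We insert this into $\Phi_V$, together with $2\rho_V=(x-D)/\rho$ and $2\dot\beta=R/\bar r^2$. With $\mu=2\beta xk/\alpha$, the result is

$$
2\Phi_V=-2\dot R
+x\Big[\frac1\rho-\frac{R}{\bar r^2}-\frac{2\beta}{\alpha}(I+kL)\Big]
-\mu I
+\Big[\frac{\beta D^2}{\alpha}-\Big(\frac1\rho-\mu\Big)D\Big].\tag{27}
$$

At the contact point $\rho=R+\beta x$. Set $\rho_L=R+\beta L$, so that $\rho\le\rho_L\le\bar r$. Since $\Phi\ge0$ between the observer and this point, Eq. (13) gives

$$
k\le\frac{\alpha}{2\rho_L^2},\qquad
I\le\frac\alpha2\int_x^L\frac{dx'}{(R+\beta x')^2}
=\frac{\alpha}{2\beta}\Big(\frac1\rho-\frac1{\rho_L}\Big).\tag{28}
$$

It follows that

$$
\frac{2\beta}{\alpha}(I+kL)\le\frac1\rho-\frac1{\rho_L}+\frac{\rho_L-R}{\rho_L^2}
=\frac1\rho-\frac{R}{\rho_L^2}\le\frac1\rho-\frac R{\bar r^2},
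$$

so the first bracket in Eq. (27) is nonnegative. Equation (28) also yields

$$
0\le\mu\le\frac{\rho-R}{\rho^2}\le\frac1\rho,\qquad
\mu I\le\frac{\alpha(\rho-R)}{2\beta\rho^3}.
$$

We have no control over $D$, which depends on the state. However, the last bracket in Eq. (27) is a quadratic in $D$, with minimum

$$
-\frac{\alpha}{4\beta}\Big(\frac1\rho-\mu\Big)^2\ge-\frac{\alpha}{4\beta\rho^2}.
$$

Collecting these bounds, and using the convexity of $\rho^{-2}$, we find

$$
2\Phi_V\ge-2\dot R-\frac{\alpha}{4\beta}\Big[\frac1{\rho^2}+\frac{2(\rho-R)}{\rho^3}\Big]
\ge-2\dot R-\frac{\alpha}{4\beta R^2}
=\frac{\varepsilon}{4\beta R^2}>0 .\tag{29}
$$

The largest loss allowed by the quadratic is thus exactly the one in Hawking's law. This contradiction proves Eq. (25).

Letting $\varepsilon\to0$, we obtain $L\le\bar L$ and $\rho\ge R+\beta x$ on $\Delta$. Since $\bar L(\tau_H)=0$, the function $L$ must vanish by the time $\tau_H$. The bounds on her radius follow from $r>\rho$ and $\dot R<0$.

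**Proof of (b).** By Eq. (21), $\dot L\le-1/2$ whenever $L=0$, so $L<0$ for all $\tau>\tau_*$. Negative values of $x$ persist along outgoing rays by Eq. (20), and along ingoing rays by Eq. (19). Hence $x<0$ throughout the causal future of any such point of her world line.

On an outgoing ray in this region, use the affine parameter $d\lambda=e^{2\sigma}dV$ and put $\theta=e^{-2\sigma}x<0$. Equations (18) and (20) give

$$
\frac{d\theta}{d\lambda}=2\Big(\frac{dr}{d\lambda}\Big)^2-\frac1{2\alpha}\Big(\theta-2r\frac{dr}{d\lambda}\Big)^2 .
$$

Wherever $dr/d\lambda\ge0$, the right side is at most $-\theta^2/2\alpha$, because $r^2>\alpha$. If this held for all large $\lambda$, then $\theta$ would diverge after a finite affine length. The ray therefore cannot reach future null infinity.

**Proof of (c).** By Eq. (14), the inequality $r_U<0$ propagates from the first ray to all $V\ge0$. On her world line, $r\ge2m$ is therefore equivalent to $A\ge0$.

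If $L\le0\le A$, then $y^2=(L-A)^2\ge L^2+A^2$. With $r^2>\alpha$, Eq. (21) gives $\dot L\le-(\alpha+L^2)/2\alpha$, or

$$
\frac{d}{d\tau}\arctan\frac{L}{\sqrt\alpha}\le-\frac1{2\sqrt\alpha}.\tag{30}
$$

The arctangent starts at a nonpositive value and stays above $-\pi/2$. So Eq. (30) cannot hold for a time $\pi\sqrt\alpha$. ∎

### C. The delay is optimal

We now show that $\pi$ cannot be replaced by a smaller constant in Eq. (24). Use units with $\alpha=1$, fix a small $\eta>0$, and put $\delta=1/\eta$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $V\le0$ and $\chi=1$ for $V\ge\eta$. On $J=(-\delta-1,\pi-\eta)$, choose

$$
P=-\chi/4,\qquad P_-=0 .
$$

Let $\psi_0$ be the solution of $\psi_0''=P\psi_0$ that equals 1 for $V\le0$. By Sturm comparison, $\psi_0\ge\cos(V/2)>0$ on $[0,\pi-\eta]$. The left side of Eq. (15) then equals $\int\psi_0^2\,[(g/\psi_0)']^2dV\ge0$, so this flux is admissible. It is realized by the vacuum of the coordinate $\int dV/\psi_0^2$.

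We construct the geometry from data on the world line. Impose Eq. (3), and let $A=2rr_V$ and $B=2rr_U$ solve

$$
\dot A=-\frac12+\frac{A^2}{2r^2}-2P,\qquad
\dot B=-\frac12+\frac{B^2}{2r^2},\qquad
2r\dot r=A+B,\tag{31}
$$

with $r(0)=r_0$, $A(0)=\eta$ and $B(0)=-r_0$. As $r_0\to\infty$, we have $r_V\to0$ and $r_U\to-1/2$ uniformly on $J$.

The evolution equations (10) read

$$
r_{UV}=-\frac{r\,(e^{2\sigma}/4+r_Ur_V)}{r^2-1},\qquad \sigma_{UV}=-\frac{r_{UV}}{r}.
$$

On bounded sets of $(r-r_0,\sigma,r_U,r_V)$, the right sides and their Lipschitz constants are $O(1/r_0)$. For large $r_0$, Picard iteration from the diagonal therefore gives a smooth solution on $J\times J$. It satisfies $r-r_0\to-U/2$ and $\sigma\to0$ in $C^1$.

The constraints (11) hold as well. Differentiating and using Eq. (10) shows that $r(r_{VV}-2\sigma_Vr_V)+\alpha(\sigma_{VV}-\sigma_V^2)$ is independent of $U$. On the diagonal it equals $-P$, by Eq. (31). The other constraint follows in the same way.

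For this solution $L_0=3\eta$, and $\partial_\ell\rho\to-1$ on the first ray. For large $r_0$, Eq. (22) thus holds with $\beta_0=2$ and $R_0=\rho(r_0)-2L_0$. Equation (8) then gives $\tau_H\to6\eta$.

On the other hand, $\dot A\ge-(1-\chi)/2$, so $A\ge\eta/2$ for all $\tau\ge0$. The observer stays at $r>2m$ until $\tau=\pi-\eta$. Since $\eta$ is arbitrary, the delay can be made as close to $\pi\sqrt\alpha$ as we wish.

## V. Conclusions

In the spherical Polyakov model, the crossing found in Ref. [1] survives backreaction in every admissible state. Whenever the reference particle is captured, the observer passes the event horizon by the same proper time, unless her world line ends earlier. The Vaidya model with Hawking's law thus provides a rigorous bound, although the true geometry may differ greatly from it.

This also clarifies the proposals for horizon avoidance. Outgoing radiation enters our bound only through the radius along the observer's first ray. Ingoing negative energy can keep her outside the trapped region for at most $\pi\sqrt\alpha$ longer than the reference particle, and by then she can no longer signal to infinity.

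The result has definite limits. It concerns radial geodesics in the mean geometry of the Polyakov model, which omits backscattering and angular stresses. It starts from a black hole that is already present on the first ray, and does not address its formation. It does not exclude a singularity ending her world line, and it gives no lower bound on her radius after $\tau_*$. Finally, $\sqrt\alpha$ is the cutoff length of the model. Physically, Eq. (24) says that no state delays her beyond the Vaidya estimate by more than the shortest time the model can resolve.
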